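\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pu}{\mathbb{P}^1}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{subsection}{section}
\makeatletter\let\c@subsection\c@theorem\makeatother

\begin{document}
\begin{abstract}
We give an elementary proof of Haution's theorem on isolated fixed points of finite diagonalisable $p$-groups acting on projective varieties, including the parity statement for $\mu_2$. The base field is arbitrary, and the group may be infinitesimal. The proof consists in comparing two fibres of a morphism from an invariant curve to the projective line.
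\end{abstract}
\title[Diagonalisable $p$-groups and isolated fixed points]{A short proof that diagonalisable $p$-groups cannot fix exactly one point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30}
\keywords{diagonalisable groups, fixed points, invariant curves}
\maketitle

\section*{Introduction}
A classical fact about transformation groups reads as follows.
\begin{theorem*}
Let $p$ be an odd prime. If a cyclic $p$-group acts smoothly on a closed oriented manifold of positive dimension, then the number of fixed points is different from one.
\end{theorem*}
Atiyah and Bott \cite[Theorem~7.1]{AB} and Conner and Floyd \cite{CF} gave proofs in the 1960s, and the extension to abelian $p$-groups is due to Browder \cite{Br87} and to Ewing and Stong \cite{ES}. Assadi, Barlow and Knop \cite{ABK} obtained an analogue for finite abelian $p$-groups acting on complete varieties over an algebraically closed field of characteristic other than $p$ (see also \cite{Br90}). Haution \cite{Hau20} treated diagonalisable group schemes over any field, and added a parity statement for $\mu_2$. Our aim is to give a short proof of his theorem, in the following form.

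\begin{theorem*}
Let $G$ be a finite diagonalisable $p$-group acting on a proper variety $X$ over a field $k$. Suppose that each connected component of $X$ has positive dimension.
\begin{enumerate}[label=(\roman*)]
\item If $G$ has exactly one fixed point $x$, and $X$ is regular at $x$, then $p$ divides $[k(x):k]$.
\item If $G=\mu_2$ and $X$ is projective, and if the fixed points are finite in number and all regular, then the sum of their degrees over $k$ is even.
\end{enumerate}
\end{theorem*}
The main theorem of \cite{Hau20} consists of (i) for projective $X$, and of (ii) for rational fixed points.

Both assertions come from a single construction. We choose local parameters $t_1,\dots,t_n$ at the fixed points, on each of which $G$ acts through a character. The equations $t_2=\dots=t_n=0$ define an invariant curve, and the closure of the graph of $t_1$ on that curve is finite and flat over $\Pu$. Its fibre over $0$ contains each fixed point with multiplicity one, and its fibre over $\infty$ contains none. These fibres have the same degree, and only fixed points contribute to that degree modulo $p$.

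The proof in \cite{Hau20} uses cycle modules, Rost's operation and degree formula, deformation to the normal cone, equivariant cycles, and an induction on the order of $G$. None of these is needed here, and we form no quotient by $G$. Nor do we use equivariant Chow groups or localisation theorems, on which the later work \cite{Hau19,Hau24} on related questions relies.

Several ingredients are not new. The count \rref{lemm:count} is a variant of the last lemma of \cite[\S5.2]{Hau20}, homogeneous parameters appear in \cite[\S3.5]{Hau20}, and \rref{lemm:nbhd} is classical \cite[V, \S5]{SGA3}. We include proofs of all three. Lowering the dimension at a smooth fixed point until one can count orbits is the principle behind the ``going up'' theorem of Koll\'ar and Szab\'o \cite[Proposition~A.4]{KS}. We have not been able to consult the proofs in \cite{ABK,Br90}, and claim no priority for the use of an invariant curve in the case of ordinary groups. Our contribution is an argument of this elementary kind for the full theorem.

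In \S\ref{sect:ordinary} we derive the statements for ordinary groups. Conventions and two local lemmas occupy \S\ref{sect:notation}. The construction just described is carried out in \S\ref{sect:curve}, and the theorem is deduced in \S\ref{sect:main}.

\section{The case of ordinary groups}
\label{sect:ordinary}
When an ordinary group $H$ acts on a variety $X$ by $k$-automorphisms, its fixed locus is the intersection, over $h\in H$, of the equalisers $X^h$ of $h$ and the identity.

\begin{theorem}
Let $H$ be an ordinary abelian $p$-group acting on a projective $k$-variety $X$ whose connected components have positive dimension. Suppose that the order of each element of $H$ is the order of some root of unity in $k$. If the fixed locus has just one point, and $X$ is regular there, then the degree of that point is divisible by $p$. If $H=\Zz/2$ and the fixed locus consists of finitely many regular rational points, then their number is even.
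\end{theorem}
\begin{proof}
As $X$ is noetherian, finitely many of the $X^h$ cut out the fixed locus, so we may take $H$ finite. A root of unity of order $p^r$ identifies the constant group scheme $\Zz/p^r$ with $\mu_{p^r}$. Thus $H$ defines a diagonalisable $p$-group, and \rref{th:single} and \rref{th:parity} apply.
\end{proof}

With an ordinary group, one may normalise an invariant curve and count orbits in the divisor of an eigenfunction. The next example, which is not used later, explains why we work with a graph instead.

\begin{example}[actions need not lift to the normalisation]
In characteristic two, let $\mu_2$ act on the spectrum of $A=k[u,w]/(w^2+1+u^3)$, with $u$ of weight $0$ and $w$ of weight $1$ (see \rref{sect:gradings}). The normalisation of $A$ is $k[s]\subset A[1/u]$, where $s=(w+1)/u$ satisfies $s^2=u$. The component of weight $0$ of $s$ is $1/u$, which is not in $k[s]$. Hence the action does not lift.
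\end{example}

\section{Notation and preliminaries}
\label{sect:notation}
We fix a field $k$, a prime $p$, and a finite abelian $p$-group $\Gamma$. We let $G=\Spec k[\Gamma]$ be the diagonalisable group with character group $\Gamma$. A variety is a separated scheme of finite type over $k$, possibly reducible or non-reduced. Its point $x$ is regular if the local ring at $x$ is regular.

\subsection{Invariant subschemes}
\label{sect:invariant}
Let $G$ act on a variety $X$, and write $a,q\colon G\times X\to X$ for the action and the projection. A subscheme $Y$ is \emph{invariant} if $G\times Y\subset a^{-1}Y$. The scheme-theoretic closure $\overline{Y}$ is then invariant too. Indeed, by flatness $G\times\overline{Y}$ is the scheme-theoretic closure of $G\times Y$, hence lies in $a^{-1}\overline{Y}$. If $Y$ is reduced, so is $\overline{Y}$.

\subsection{Fixed points}
The closed subscheme $X^G\subset X$ represents the equivariant morphisms to $X$ from schemes with trivial action \cite[Proposition~A.8.10(1)]{CGP}. We use only its underlying set, whose elements are the \emph{fixed points}. When this set is finite, its points are closed. Equivariant morphisms send fixed points to fixed points, and $Y^G=Y\cap X^G$ for an invariant subscheme $Y$.

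\subsection{Gradings}
\label{sect:gradings}
Actions of $G$ on $\Spec A$ correspond to gradings $A=\bigoplus_{g\in\Gamma}A_g$ of the $k$-algebra $A$, and equivariant morphisms to graded homomorphisms \cite[I, 4.7.3.1]{SGA3}. Elements of $A_g$ are called \emph{homogeneous of weight $g$}. Homogeneous elements cut out invariant closed subschemes. An element of weight $g$ defines an equivariant morphism $\Spec A\to\Pu$, where $G$ acts on $\Pu$ by scaling through the character $g$. A point of $\Spec A$ is fixed exactly when its prime ideal contains $A_g$ for all $g\neq0$, and such an ideal is graded.

\begin{lemma}
\label{lemm:nbhd}
Let $G$ act on a variety $X$, and let $F$ be a finite set of fixed points lying in an affine open subscheme $W$. Then every open neighbourhood $N$ of $F$ contains an invariant affine open neighbourhood of $F$.
\end{lemma}
\begin{proof}
For $V\subset X$ open, the set $V'=X-q(a^{-1}(X-V))$ is open, because $q$ is finite. Its geometric points are those whose orbit lies in $V$. So $V'$ is invariant, lies in $V$, and contains the fixed points of $V$.

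Put $E=(W\cap N)'$. Prime avoidance gives $f\in\Oc(W)$ whose non-vanishing locus $D$ satisfies $F\subset D\subset E$. Then $D'$ is the non-vanishing locus in $E$ of the norm of $a^*f$ along the finite free morphism $q\colon G\times E\to E$. Since $D'\subset D$, it is a principal open subscheme of the affine scheme $D$, hence is the required neighbourhood.
\end{proof}

\begin{lemma}
\label{lemm:param}
Let $G$ act on a variety $U=\Spec A$. Let $x$ be a regular closed point which is fixed, and $\mf\subset A$ its ideal.
\begin{enumerate}[label=(\roman*)]
\item The ring $\Oc_{U,x}$ has a regular system of parameters made of homogeneous elements of $A$.
\item If $U^G$ is finite, then $\mf\cap A_0\subset\mf^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): The ideal $\mf$ is graded, so its homogeneous elements span the $k(x)$-vector space $\mf/\mf^2$. Extract a basis.

(ii): Suppose that $u_1\in\mf\cap A_0$ is not in $\mf^2$, and extend it to a homogeneous regular system of parameters $u_1,\dots,u_n$. Let $B=A/(u_2,\dots,u_n)$ and $\nf=\mf B$. Each $\nf^j/\nf^{j+1}$ is generated by $u_1^j$ over $B/\nf$, so is concentrated in weight $0$. For $g\neq0$, the subspace $B_g$ therefore lies in every power of $\nf$, and maps to zero in the discrete valuation ring $B_\nf$. The generic point of $\Spec B_\nf$ is thus a non-closed fixed point of $U$, a contradiction.
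\end{proof}

\section{The invariant curve}
\label{sect:curve}
We begin with the substitute for orbit counting.

\begin{lemma}
\label{lemm:count}
If $G$ acts on a finite $k$-scheme $Z$, then
\[
\dim_k\Oc(Z)\equiv\sum_{z\in Z^G}\dim_k\Oc_{Z,z}\pmod p.
\]
\end{lemma}
\begin{proof}
Let $A=\Oc(Z)$. The idempotents of the artinian ring $A_0$ split $A$ into a product of graded algebras, so we may suppose that $A_0$ is local. A homogeneous element has a power in $A_0$, hence is either nilpotent or invertible.

If all homogeneous elements of nonzero weight are nilpotent, then every point of $Z$ is fixed, and the two sides are equal. Otherwise there is a unit of some weight $g\neq0$, and no point is fixed. Multiplication by that unit shows that $h\mapsto\dim_kA_h$ is constant on the cosets of the subgroup generated by $g$. The order of this subgroup is divisible by $p$, and hence so is $\dim_kA$.
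\end{proof}

\begin{proposition}
\label{prop:curve}
Let $G$ act on a proper variety $X$, with a finite set $F$ of fixed points, all regular. Let $U$ be an invariant affine open neighbourhood of $F$. Suppose that $t_1,\dots,t_n\in\Oc(U)$, with $n\geq1$, are homogeneous and form a regular system of parameters at each point of $F$. Then
\[
\sum_{x\in F}[k(x):k]\equiv0\pmod p.
\]
\end{proposition}
\begin{proof}
Let $Y\subset U$ be the invariant closed subscheme defined by $t_2,\dots,t_n$. For $x\in F$, the ring $\Oc_{Y,x}$ is a discrete valuation ring with uniformiser $t_1$. The non-reduced locus of $Y$ is thus a closed subset disjoint from $F$. Shrinking $U$ by means of \rref{lemm:nbhd}, we avoid this subset, as well as the irreducible components of $Y$ not meeting $F$. Now $Y$ is reduced, and each of its irreducible components is a curve on which $t_1$ vanishes somewhere but not identically. Each component therefore dominates $\Pu$ under the equivariant morphism $t_1\colon Y\to\Pu$.

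The graph of this morphism identifies $Y$ with an invariant closed subscheme of $U\times\Pu$. Its closure
\[
C\subset X\times\Pu
\]
is reduced and invariant by \rref{sect:invariant}, and $C\cap(U\times\Pu)=Y$. A fixed point of $C$ projects to a point of $F\subset U$, hence belongs to $Y$. So the fixed points of $C$ are exactly the points of $F\subset Y$.

The projection $\pi\colon C\to\Pu$ is proper and equivariant, and the irreducible components of $C$ are curves dominating $\Pu$. Thus $\pi$ has finite fibres, and is finite. As $C$ is reduced, the $\Oc_{\Pu}$-module $\pi_*\Oc_C$ is torsion-free, hence locally free, say of rank $d$. The fibres $C_0$ and $C_\infty$ are then invariant finite $k$-schemes of degree $d$.

The fibre $C_\infty$ has no fixed point. The fixed points of $C_0$ are the points $x\in F$, with local rings $\Oc_{Y,x}/(t_1)=k(x)$. Applying \rref{lemm:count} to each fibre, we get
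\[
0\equiv d\equiv\sum_{x\in F}[k(x):k]\pmod p.\qedhere
\]
\end{proof}

\section{Isolated fixed points}
\label{sect:main}
In this section $X$ is a variety whose connected components have positive dimension. Equivalently, no closed point is isolated, that is, $\dim\Oc_{X,x}\geq1$ at every closed point $x$.

\begin{theorem}
\label{th:parity}
Let $\mu_2$ act on $X$, and suppose that $X$ is projective. If the set $F$ of fixed points is finite and consists of regular points, then $\sum_{x\in F}[k(x):k]$ is even.
\end{theorem}
\begin{proof}
A point $x\in F$ lies on exactly one irreducible component of $X$, and has an integral open neighbourhood, which may be chosen invariant by \rref{lemm:nbhd}. That component, with its reduced structure, is the closure of this neighbourhood. It is therefore invariant, and it agrees with $X$ near each of its fixed points. Treating these components one at a time, we may suppose that $X$ is integral, of dimension $n\geq1$.

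Since $X$ is projective, the finite set $F$ lies in an affine open subscheme, hence in an invariant one $U=\Spec A$ by \rref{lemm:nbhd}. Let $\mf_x\subset A$ be the ideal of $x\in F$. By the Chinese remainder theorem for the ideals $\mf_x^2$, there are $f_1,\dots,f_n\in A$ forming a regular system of parameters at every $x\in F$. Let $t_i$ be the component of $f_i$ of weight $1\in\Zz/2$. Then $f_i-t_i\in\mf_x\cap A_0\subset\mf_x^2$ by \rref{lemm:param}(ii). So $t_1,\dots,t_n$ also form a regular system of parameters at every $x\in F$, and \rref{prop:curve} applies.
\end{proof}

\begin{theorem}
\label{th:single}
Let $G$ act on $X$, and suppose that $X$ is proper. If there is exactly one fixed point $x$, and $x$ is regular, then $p$ divides $[k(x):k]$.
\end{theorem}
\begin{proof}
Choose an invariant affine open neighbourhood of $x$ by \rref{lemm:nbhd}, and on it homogeneous parameters $t_1,\dots,t_n$ at $x$ by \rref{lemm:param}(i). Since $n=\dim\Oc_{X,x}\geq1$, the theorem follows from \rref{prop:curve}.
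\end{proof}

\end{document}
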